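# A direct proof of quasisymmetric Koebe uniformization with weak metric doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajala and Rasimus characterized the metric spaces that are quasisymmetric to finitely connected circle domains. We derive their theorem, in its quantitative form, directly from Koebe's classical theorem on finitely connected domains. We cover all but a tiny area of the surface by disjoint Jordan discs, make these discs round by Koebe's theorem, and control the resulting maps with one length–area estimate. No uniformization theorem for metric surfaces is used. In particular, the argument also proves the Bonk–Kleiner theorem.

## 1. Introduction

Let $\mathbb S$ be the unit sphere, with geodesic distance $\sigma$ and area $|\cdot|$. A *round disc* is a closed $\sigma$-ball of radius in $(0,\pi)$. A *circle domain* is a domain in $\mathbb S$ whose complementary components are round discs or points.

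Let $(X,d)$ be a metric space with open balls $B(x,r)$ and completion $\overline X$. Given a homeomorphism $\eta$ of $[0,\infty)$, an embedding $f:X\to\mathbb S$ is *$\eta$-quasisymmetric* if
$$\frac{\sigma(fx,fy)}{\sigma(fx,fz)}\le\eta\Big(\frac{d(x,y)}{d(x,z)}\Big)\qquad\text{for all distinct }x,y,z\in X.$$

The space is *$\lambda$-linearly locally connected* (LLC), where $\lambda\ge1$, if for every ball $B(x,r)$:

- any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$;
- any two points of $X\setminus B(x,r)$ lie in a continuum in $X\setminus B(x,r/\lambda)$.

Let $\mu$ be a doubling Radon measure on $X$, so that $0<\mu(B(x,2r))\le C_D\,\mu(B(x,r))<\infty$. Put $B_{xy}=B(x,d(x,y))\cup B(y,d(x,y))$ and
$$q^\delta(x,y)=\inf\sum_{i=1}^m\mu(B_{x_{i-1}x_i})^{1/2}.$$
The infimum is over chains $x=x_0,\dots,x_m=y$ with steps $d(x_{i-1},x_i)\le\delta$. We call $\mu$ a *weak metric doubling measure* (of dimension 2) if
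$$\mu(B_{xy})^{1/2}\le C_W\limsup_{\delta\to0}q^\delta(x,y)\qquad\text{for all }x,y\in X.\tag{1}$$

Finally, $C_X$ denotes the ratio of $\operatorname{diam}X$ to the least distance between two components of $\overline X\setminus X$. If there are fewer than two components, put $C_X=1$.

**Theorem** (Rajala–Rasimus [RR]). *Let $X$ be a metric space homeomorphic to a domain in $\mathbb S$, such that $\overline X\setminus X$ has finitely many components. Then $X$ is quasisymmetrically equivalent to a circle domain if and only if $X$ is LLC, $X$ carries a weak metric doubling measure, and $\overline X$ is compact. In that case $\eta$ can be chosen to depend only on $\lambda,C_D,C_W,C_X$.*

In [RR], $\eta$ may also depend on the number of components. This makes no real difference, since that number is bounded in terms of $C_D$ and $C_X$.

### Previous work

Bonk and Kleiner [BK] proved that Ahlfors 2-regular LLC spheres are quasisymmetric to $\mathbb S$, using triangulations of controlled geometry and circle packings. Other proofs are in [R, LW, MeW, NR]; the survey [Nt] describes them as being of comparable difficulty. Merenkov and Wildrick [MW] treated finitely connected Ahlfors 2-regular domains. For countably connected ones see [MW, HR].

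Lohvansuu, Rajala and Rasimus [LRR] introduced weak metric doubling measures. They proved the Theorem for spheres by reversing inequality (1) and then applying [BK].

The only proof of the full Theorem that I know is that of [RR]. It has four parts.

1. A local reverse of (1), proved by a multiscale construction of separating continua.
2. A deformation of the metric, with Hausdorff measure estimates.
3. The quasiconformal uniformization theorems of Rajala [R] and Ikonen [I], followed by Koebe's theorem.
4. Separation and Loewner estimates in the resulting circle domain.

The case of the sphere is quoted there from [LRR].

### What is new

The contribution of this paper is the proof. Of the ingredients above it keeps only Koebe's theorem, and it treats any finite number of boundary components, including zero, at once.

The new device is Lemma 3. It gives disjoint small Jordan discs, one for each point of a net, which together with one disc around each hole leave uncovered a set of arbitrarily small spherical area. We apply Koebe's theorem to this uncovered set. Its conformal structure comes from an arbitrary embedding of $X$ in $\mathbb S$ and is unrelated to $d$. This does no harm, because the set is so small that length–area estimates see only the discs.

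Several ideas are borrowed, and are proved here in the form needed.

- Uniformizing approximations and passing to a limit is the scheme of [BK].
- Proposition 4 is a transboundary extremal length argument in the sense of Schramm [S]. Avoiding an exceptional complementary disc is an idea used by Bonk [B].
- The use of very thin domains recalls Koebe's derivation of the circle packing theorem [K].
- Lemma 1 is essentially in [MW], and Lemma 2 is the compactness argument of [LRR, Lemma 4.1].
- Section 5.1 adapts the standard passage from weak quasisymmetry to quasisymmetry [TV], [H, Chapter 10].

### Classical facts used

A *Jordan disc* is the closure of a Jordan domain in $\mathbb S$. A continuum $K\subsetneq\mathbb S$ is *full* if $\mathbb S\setminus K$ is connected.

**(A) Plane topology** [Ne]. Points, arcs, Jordan discs and complementary components of domains are full. The union of two full continua that meet in exactly one point is full (Janiszewski). The complement of a full continuum $K$ is homeomorphic to the plane. Consequently $\partial K$ is connected, and $K$ has arbitrarily small Jordan disc neighbourhoods $H$ with $H\setminus K$ connected.

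**(B) Koebe's theorem.** Given finitely many disjoint Jordan discs, there is a homeomorphism of $\mathbb S$ that maps each of them onto a round disc and is conformal off their union. This is the circle domain theorem with Carathéodory's boundary extension [C, Chapter 15], the boundary maps being extended homeomorphically over the discs.

**(C) Quasisymmetric maps** [H, Chapter 10]. A quasisymmetric homeomorphism has a quasisymmetric inverse and extends to a homeomorphism of the completions.

We also use Vitali's covering theorem on $\mathbb S$, invariance of domain, and Tychonoff's theorem.

## 2. Two preliminary lemmas

In Sections 2–5 we prove sufficiency. Assume that $X$ is $\lambda$-LLC, that $\overline X$ is compact, and that $\mu$ satisfies (1). Identify $X$ topologically with a domain in $\mathbb S$, and call the components of $\mathbb S\setminus X$ *holes*. Balls $B(x,r)$ are always $d$-balls in $X$. Scale $d$ so that $\operatorname{diam}X=1$.

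Since $X$ is locally compact, it is open in $\overline X$. So the components $A_1,\dots,A_M$ of $\overline X\setminus X$ are compact. Their mutual distances are at least $\Delta:=1/C_X\le1$.

We use three simple observations.

- The component $U(x,r)$ of $B(x,\lambda r)$ containing $x$ is open and arcwise connected. By LLC it contains $B(x,r)$.
- By doubling, the size of an $r$-separated subset of a ball of radius $tr$ is bounded in terms of $t$ and $C_D$.
- The measure $\mu$ has no atoms. Indeed, for $r=d(x,y)>0$ we have $\mu(\{x\})\le C_D\mu(B(y,r))\le C_D\mu(B(x,2r)\setminus\{x\})$, and the last term tends to $0$ as $y\to x$.

Put $N_j(r)=\{x\in X:d(x,A_j)<r\}$.

**Lemma 1.** *There are exactly $M$ holes. They can be labelled $Z_1,\dots,Z_M$ so that the sets $O_j(r)=Z_j\cup N_j(r)$, $r>0$, form a basis of open neighbourhoods of $Z_j$ in $\mathbb S$.*

*Proof.* Since $A_j$ is connected, any two points of $N_j(r)$ are joined by a chain in $N_j(r)$ with steps less than $3r$. By LLC, $N_j(r)$ lies in a single component of $N_j(4\lambda r)$. As $r\downarrow0$, the spherical closures of these components decrease to a continuum disjoint from $X$. Let $Z_j$ be the hole containing it. Then every neighbourhood of $Z_j$ contains $N_j(r)$ for small $r$.

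Every hole contains the spherical limit of a sequence in $X$. A subsequence converges in $\overline X$ to a point of some $A_j$, so that hole is $Z_j$.

Let $r<\Delta/2$, so that the open sets $N_i(r)$ are disjoint. By (A), $Z_j$ has a neighbourhood $H$, with $H\setminus Z_j$ connected, that misses the other holes and the compact set $X\setminus\bigcup_iN_i(r)$. The set $H\setminus Z_j$ meets $N_j(r)$ and hence lies in it. Thus $O_j(r)$ is open, and $Z_i\ne Z_j$ for $i\ne j$. Openness for larger $r$ follows. ∎

The next lemma is the only place where (1) is used.

**Lemma 2.** *Let $P\subset X$ be compact and $\varepsilon>0$. There is $\rho_0>0$ with the following property. Suppose that $\rho\le\rho_0$, that finitely many balls $B(v,\rho)$, $v\in W$, cover a connected set $\beta\subset P$, and that $y,z\in\beta$ satisfy $d(y,z)\ge\varepsilon$. Then*
$$\mu\big(B(y,d(y,z))\big)^{1/2}\le3C_WC_D^2\sum_{v\in W}\mu(B(v,\rho))^{1/2}.$$

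*Proof.* Call the sum $\Sigma$. By connectedness there is a chain $y,v_1,\dots,v_m,z$ with distinct $v_i\in W$ and steps less than $2\rho$. For a step with endpoint $v_i$, the set in the definition of $q^{2\rho}$ lies in $B(v_i,4\rho)$. Hence $q^{2\rho}(y,z)\le2C_D\Sigma$.

Suppose there are counterexamples with $\rho_k\to0$. We may assume that $y_k\to y$ and $z_k\to z$ in $P$, so $y\ne z$. For large $k$ we have $B(y_k,d(y_k,z_k))\subset B(y,2d(y,z))$, and therefore
$$q^{2\rho_k}(y_k,z_k)\le2C_D\Sigma_k\le\frac{2}{3C_W}\,\mu(B_{yz})^{1/2}.$$
Since $\mu$ has no atoms, the cost of adding the steps from $y$ to $y_k$ and from $z_k$ to $z$ tends to $0$. So the same bound holds for $q^\delta(y,z)$, for every $\delta>0$. This contradicts (1). ∎

## 3. The approximating maps

Given $\varepsilon>0$, use (A) and Lemma 1 to choose disjoint Jordan discs $H_j\subset O_j(\varepsilon)$ with $Z_j\subset\operatorname{int}H_j$. Let $Y=\mathbb S\setminus\bigcup_jH_j$. Its spherical closure $P$ is a compact subset of $X$.

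**Lemma 3.** *There is $\Lambda=\Lambda(\lambda,C_D)$ with the following property. Let $\delta,\kappa>0$, and let $V$ be a maximal $\delta$-separated subset of $(Y,d)$. Then there are pairwise disjoint Jordan discs $K_v$, $v\in V$ (the **cells**), and $Q_1,\dots,Q_M$ (the **caps**) such that*
$$K_v\subset B(v,\Lambda\delta),\qquad H_j\subset Q_j\subset O_j(\varepsilon+\Lambda\delta),$$
*and the complement $G$ of their union satisfies $|G|<\kappa$.*

*Proof.* The set $V$ is finite. Colour it greedily with $L=L(\lambda,C_D)$ colours so that the balls $B(v,2\lambda\delta)$ of any one colour are disjoint.

By Vitali's theorem, choose finitely many disjoint round discs in $Y\setminus V$, each of $d$-diameter less than $\delta$, that cover $Y$ up to area less than $\kappa$. Call them *beads*. We attach the beads, one at a time, to a family of disjoint full continua called *clusters*. Initially the clusters are the discs $H_j$ and the points of $V$, and all beads are *free*.

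To *process* $v\in V$, repeat the following step as long as a free bead meets $U(v,\delta)$.

> Take an arc in $U(v,\delta)$ from a free bead to $v$. Stop it at its first point in a cluster. Then discard the part before its last point in a free bead. Add the remaining arc and that bead to that cluster. The bead is no longer free.

The remaining arc meets the clusters and free beads only at its two endpoints. So the clusters stay disjoint from each other and from the free beads, and they stay full by (A). Everything added lies in $B(v,2\lambda\delta)$, and it is added to a cluster that already met this ball.

Process all points of the first colour, then all points of the second, and so on. By maximality of $V$, every bead meets some $B(v,\delta)\subset U(v,\delta)$. So no free bead remains at the end.

The balls $B(v,2\lambda\delta)$ of one colour are disjoint. Hence a cluster that grows in such a ball already met it before work on that colour began. Each colour therefore enlarges a cluster by $d$-distance at most $4\lambda\delta$.

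Put $\Lambda=4\lambda L+1$. The final clusters lie in the open sets $B(v,\Lambda\delta)$ and $O_j(\varepsilon+\Lambda\delta)$, respectively. By (A), they can be enlarged to disjoint Jordan discs within these sets. ∎

Since $X$ is connected, we can fix $a_1,a_2,a_3\in X$ with mutual $d$-distances at least $1/4$. Fix also $e_1,e_2,e_3\in\mathbb S$ with mutual distances $2\pi/3$.

**Stage $n$.** Make the following choices, in this order.

1. Put $\varepsilon=1/n$, and choose $H_j$, $Y$, $P$ as above.
2. Choose $\delta>0$ so that $\rho:=(\Lambda+1)\delta\le\min(\varepsilon,\rho_0)$, where $\rho_0$ is given by Lemma 2 for $P$ and $\varepsilon$.
3. By uniform continuity, choose $\tau>0$ so that $d(y,y')<\delta$ whenever $y,y'\in P$ and $\sigma(y,y')\le\tau$.
4. Apply Lemma 3 with $\kappa=(\tau/8)^2$.
5. By (B), choose a homeomorphism $f_n$ of $\mathbb S$ that is conformal on $G$ and maps all cells and caps onto round discs. Compose it with a Möbius map so that $f_n(a_i)=e_i$ for $i=1,2,3$.

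We omit the index $n$ from the objects in steps 1–4. Since $Q_j\subset O_j(2/n)$, each compact subset of $X$ misses all caps when $n$ is large.

## 4. The length–area estimate

**Proposition 4.** *There is $\theta=\theta(\lambda,C_D,C_W,C_X)>0$ with the following property. Let $x,z\in X$ be distinct and put $r=\lambda\theta\,d(x,z)$. Then, for all sufficiently large $n$:*

*(a) $B(x,r)$ meets at most one cap;*

*(b) if $E\subset B(x,r)$ is connected, contains $x$ and misses the caps, then*
$$\sigma(f_nx,f_ny)\le6\,\sigma(f_nx,f_nz)\qquad\text{for all }y\in E.$$

*Proof.* In this proof, $\lesssim$ hides constants that depend only on $\lambda,C_D,C_W$. Let $k\ge1$ be an integer, to be fixed at the end. Put
$$\theta=\frac{4^{-k}\Delta}{8\lambda^2},\qquad r_i=4^ir,\qquad R=r_k=\frac{\Delta\,d(x,z)}{8\lambda}.$$

The point $z$ and at least two of the $a_i$ lie outside $B(x,\lambda R)$. By LLC, a continuum $F\subset X\setminus B(x,R)$ contains these points. Take $n$ so large that $\varepsilon\le r$ and $F$ misses the caps. Since $2R+4\varepsilon\le3R<\Delta$, the ball $B(x,R)$ meets at most one cap. This proves (a). Call that cap $Q$, and put $Q=\emptyset$ if there is none.

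Suppose that (b) fails for some $E$. We show that $k\lesssim1$. Write
$$p=f_n(x),\qquad s=\sigma(p,f_nz),\qquad S_t=\{u\in\mathbb S:\sigma(p,u)=t\},\qquad g=f_n^{-1}.$$
The connected set $f_n(E)$ contains $p$ and a point at distance more than $6s$ from $p$. In particular $2s<\pi/3$. The connected set $f_n(F)$ contains a point of $S_s$ and two of the $e_i$, one of which is at distance at least $\pi/3$ from $p$. So for every $t\in[s,2s]$, the Jordan curve $g(S_t)$ meets both $E$ and $F$.

**Step 1: many of these curves have little length in $G$.** Let $\ell(t)$ be the spherical length of $g(S_t)\cap G$, and let $\|Dg\|$ be the norm of the differential in the spherical metric. By conformality and the Cauchy–Schwarz inequality,
$$\int_s^{2s}\ell(t)\,dt\le\int_{f_n(G)\cap\{\sigma(p,\cdot)\le2s\}}\|Dg\|\le\big(4\pi s^2|G|\big)^{1/2}<\frac{s\tau}2 .$$
Hence $T=\{t\in[s,2s]:\ell(t)<\tau\}$ has measure at least $s/2$.

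**Step 2: these curves meet many cells.** For $0\le i<k$ define the pairwise disjoint sets
$$V_i=\{v\in V:r_i<d(x,v)<4r_i\},$$
and put $m_v=\mu(B(v,\rho))$. We claim that
$$\mu(B(x,r_i))^{1/2}\lesssim\sum_{v\in V_i,\ f_n(K_v)\cap S_t\ne\emptyset}m_v^{1/2}\qquad\text{for }t\in T.\tag{2}$$

A circle minus a round disc is connected, and $E$ and $F$ miss $Q$. So $g(S_t)\setminus Q$ contains an arc from $E$ to $F$. Follow it until it first leaves $B(x,R)$. Before that moment it misses all caps and so lies in $P$. The exit point therefore also lies in $P\subset X$.

Along this part of the arc, $d(x,\cdot)$ runs continuously from below $r$ up to $R$. Hence there is a subarc $\beta\subset P$, missing the caps, on which $2r_i\le d(x,\cdot)\le3r_i$, and whose endpoints $y,y'$ satisfy $d(x,y)=2r_i$ and $d(x,y')=3r_i$. Note that $d(y,y')\ge r_i\ge\varepsilon>\delta$.

Each component of $\beta\cap G$ has spherical length less than $\tau$, so its closure has $d$-diameter less than $\delta$. Such a component is therefore not all of $\beta$, and it has an endpoint in a cell. Thus $\beta$ is covered by the balls $B(v,\rho)$ for which $K_v$ meets $\beta$. All these $v$ lie in $V_i$, because $\Lambda\delta<r_i$. Since $B(x,r_i)\subset B(y,3d(y,y'))$, Lemma 2 and doubling give (2).

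**Step 3: compare areas.** Let $w_v$ be the length of the possibly empty interval
$$I_v=\{t\in[s,2s]:f_n(K_v)\cap S_t\ne\emptyset\}.$$
The balls $B(v,\delta/2)$, $v\in V_i$, are disjoint and lie in $B(x,5r_i)$. By doubling, $\sum_{v\in V_i}m_v\lesssim\mu(B(x,r_i))$. Integrating (2) over $T$ and applying Cauchy–Schwarz gives
$$s\,\mu(B(x,r_i))^{1/2}\lesssim\sum_{v\in V_i}m_v^{1/2}w_v\lesssim\mu(B(x,r_i))^{1/2}\Big(\sum_{v\in V_i}w_v^2\Big)^{1/2}.$$
Cancel the measure, square, and sum over $i$:
$$ks^2\lesssim\sum_{v\in V}w_v^2.\tag{3}$$

Suppose $w_v>0$. Take a half great circle that starts at $p$ and contains the centre of the round disc $f_n(K_v)$. Its points whose distance from $p$ lies in $I_v$ form a segment of length $w_v$. By the triangle inequality, the round disc with this segment as diameter lies both in $f_n(K_v)$ and in $\{\sigma(p,\cdot)\le2s\}$.

These discs are disjoint, so comparing areas gives $\sum_vw_v^2\lesssim s^2$. With (3), this yields $k\le k_0(\lambda,C_D,C_W)$. Fixing $k>k_0$ proves (b). ∎

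## 5. The limit map

Let $c_{j,n}$ and $t_{j,n}$ be the centre and radius of $f_n(Q_j)$. By Tychonoff's theorem, the sequence $\big(f_n|_X,(c_{j,n},t_{j,n})_j\big)$ has a cluster point $\big(f,(c_j,t_j)_j\big)$ in the product space $\mathbb S^X\times(\mathbb S\times[0,\pi])^M$. Every closed condition that holds for all large $n$ holds at this cluster point. In particular $f(a_i)=e_i$, so $f$ is not constant.

If $d(x,y)<\theta d(x,z)$, an arc in $U(x,\theta d(x,z))$ joins $x$ to $y$. It misses the caps for large $n$. Proposition 4 therefore gives
$$d(x,y)<\theta\,d(x,z)\quad\Longrightarrow\quad\sigma(fx,fy)\le6\,\sigma(fx,fz).\tag{4}$$

### 5.1. The map $f$ is quasisymmetric

Let $D=d(x,z)>0$ and $d(x,y)\le tD$, where $t\ge1$. By LLC, there are chains from $x$ to $y$ in $B(x,2\lambda tD)$ with steps less than $\theta D/2$. Take one with the fewest steps, say $x_0,\dots,x_N$. Its even-indexed points are $\theta D/2$-separated, so $N$ is bounded in terms of $t,\theta,\lambda,C_D$.

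Put $b_i=\max\{\sigma(fx_i,fx),\sigma(fx_i,fz)\}$. Each $x_i$ is at distance at least $D/2$ from one of $x,z$. So (4) gives $\sigma(fx_i,fx_{i+1})\le6b_i$, and hence $b_{i+1}\le7b_i$. Since $b_0=\sigma(fx,fz)$, we obtain
$$d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad\sigma(fx,fy)\le h(t)\,\sigma(fx,fz),\tag{5}$$
where $h(t)\ge1$ depends only on $t,\theta,\lambda,C_D$. As $f$ is not constant, (5) shows that $f$ is injective.

Now let $h=h(1)$, and suppose that $0<d(x,y)\le2^{-m}d(x,z)$ for an integer $m\ge1$. By connectedness, choose $z_1,\dots,z_m$ with $d(x,z_i)=2^{-i}d(x,z)$. For $i<j$ we have $d(x,y)\le d(x,z_j)\le d(z_j,z_i)$, so (5) gives
$$\sigma(fx,fy)\le h\,\sigma(fx,fz_j)\le h^2\sigma(fz_j,fz_i).$$
Thus the $m$ open spherical balls of radius $\sigma(fx,fy)/(2h^2)$ about the points $f(z_i)$ are disjoint. By (5) again, they lie within distance $2h\,\sigma(fx,fz)$ of $f(x)$. A spherical ball of radius $u\le\pi$ has area between $u^2$ and $\pi u^2$, so
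$$\sigma(fx,fy)\le8h^3m^{-1/2}\,\sigma(fx,fz).\tag{6}$$

Together, (5) and (6) give the quasisymmetry inequality, with $\eta$ depending only on $\lambda,C_D,C_W,C_X$. That inequality forces $f$ and $f^{-1}$ to be continuous.

By (C), $f$ extends to an embedding of the compact space $\overline X$. By invariance of domain, $\Omega=f(X)$ is a domain. Its boundary is the disjoint union of the compact sets $f(A_j)$.

### 5.2. The image is a circle domain

Put $D_j=\{u\in\mathbb S:\sigma(u,c_j)\le t_j\}$. We first show that
$$f(A_j)\subset D_j\qquad\text{and}\qquad\Omega\cap D_j=\emptyset.\tag{7}$$

Let $\xi\in A_j$ and $z\in X$. Take $x\in X$ so close to $\xi$ that $d(x,\xi)<\theta d(x,z)$. At every stage $Q_j$ is a neighbourhood of $Z_j$, so by Lemma 1 it meets $B(x,\theta d(x,z))$. For large $n$ we have $x\notin Q_j$, and there is an arc in $U(x,\theta d(x,z))$ from $x$ to $Q_j$.

Let $E$ be the part of this arc strictly before its first point in $Q_j$. For large $n$, Proposition 4(a) shows that $E$ misses all caps. Proposition 4(b) and the continuity of $f_n$ then give
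$$\sigma(f_nx,c_{j,n})\le t_{j,n}+6\,\sigma(f_nx,f_nz).$$
Pass to the cluster point, then let $x\to\xi$, and finally let $z\to\xi$. This gives $f(\xi)\in D_j$.

Next, each $x\in X$ lies outside $Q_j$ for large $n$, so $\sigma(fx,c_j)\ge t_j$. If $t_j>0$, it follows that the open set $\Omega$ misses $D_j$. If $t_j=0$, then $D_j=f(A_j)$, which also misses $\Omega$. This proves (7).

Let $Z$ be any component of $\mathbb S\setminus\Omega$. By (A), $\partial Z$ is a nonempty connected subset of $\partial\Omega$. So $\partial Z\subset f(A_j)\subset D_j$ for some $j$.

The connected set $D_j$ misses $\Omega$ and meets $Z$, so $D_j\subset Z$. The connected set $\mathbb S\setminus D_j$ misses $\partial Z$ and contains $\Omega$, so it misses $Z$. Hence $Z=D_j$, which is a round disc or a point.

Thus $\Omega$ is a circle domain. This proves sufficiency, with the stated dependence of $\eta$.

## 6. Necessity

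Let $f:X\to\Omega$ be a quasisymmetric homeomorphism onto a circle domain. By (C), $\overline X$ is compact and $\partial\Omega$ has finitely many components. So $\Omega$ is the complement of finitely many disjoint round discs and points. Let $\eta$ be a distortion function for both $f$ and $f^{-1}$, and put $b=\max\{1,\eta(2)\}$.

**Linear local connectedness.** For every closed spherical ball $D$, the set $D\cap\Omega$ is path connected. To see this, join two of its points by a path in $D$. Enlarge the complementary components of $\Omega$ slightly, to disjoint round discs that miss the two points. For each enlarged disc in turn, replace the part of the path between its first and last contact with that disc by an arc of the boundary circle lying in $D$. This is possible because a circle meets $D$ in a connected set.

Given $x,y,z\in X$, apply this to the two closed balls
$$\{\sigma(fx,\cdot)\le\max(\sigma(fx,fy),\sigma(fx,fz))\},\qquad\{\sigma(fx,\cdot)\ge\min(\sigma(fx,fy),\sigma(fx,fz))\}.$$
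Pulling back gives two paths from $y$ to $z$. On the first, $d(x,\cdot)\le b\max(d(x,y),d(x,z))$. On the second, $d(x,\cdot)\ge b^{-1}\min(d(x,y),d(x,z))$. So $X$ is $b$-LLC.

**The measure.** Put $\mu(E)=|f(E)|$. Up to finitely many points, $\Omega$ is a smoothly bounded domain or the whole sphere. Hence $|\Omega\cap B_\sigma(p,t)|\asymp t^2$ for $p\in\Omega$ and $0<t\le\pi$, where constants may now depend on $\Omega$ and $b$.

For $r=d(x,y)>0$ and $s=\sigma(fx,fy)$, quasisymmetry gives
$$\Omega\cap B_\sigma(fx,s/b)\subset f(B(x,r))\subset f(B_{xy})\subset f(B(x,2r))\subset\overline B_\sigma(fx,bs).$$
So $B(x,r)$, $B_{xy}$ and $B(x,2r)$ all have $\mu$-measure comparable to $s^2$.

By connectedness, every ball $B(x,r)\ne X$ has $r=d(x,y)$ for some $y$. Hence $\mu$ is doubling. Also $\mu(B_{xy})^{1/2}\asymp\sigma(fx,fy)$, so (1) follows from the triangle inequality for $\sigma$. This completes the proof of the Theorem. ∎

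**Remark.** If $\mu$ is Ahlfors 2-regular, then $\mu(B_{xy})^{1/2}\asymp d(x,y)$, and (1) follows from the triangle inequality for $d$. So Sections 2–5 also prove the Bonk–Kleiner theorem and the finitely connected theorem of Merenkov and Wildrick.
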